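\documentclass[letterpaper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cmll,booktabs}
\usepackage[scale={0.72,0.85}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand\defn[1]{\textit{\textbf{#1}}}
\newcommand\LKB{LK$_{\mathrm B}$}
\newcommand\tow{\mathrm{tow}}
\newcommand\dual[1]{\overline{#1}}
\newcommand\tup[1]{\langle #1\rangle}

\title{\Large\textbf{The cost of explicit terms:\\
cubic for witnesses, non-elementary for proof lines}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order proof can be shortened by omitting terms. Hughes's unification
nets omit existential witnesses, and can be exponentially smaller than cut-free
sequent proofs. Counting proof lines omits terms altogether. We study the cost
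of restoring terms when cuts are allowed.

If only witnesses are omitted, the cost is \emph{cubic}: cut simulates
unification, without equality and without sharing of subterms. Hence Girard's
nets for first-order multiplicative linear logic are polynomially bounded once
cuts are allowed, and a classical sequent has a proof of size polynomial in its
own size and the number of lines of any cut-free proof tree.

If all terms are omitted, and a block of like quantifiers may be introduced in
one line, the cost is \emph{non-elementary}. There are sentences of pure logic,
of size $O(n)$, with proofs of $O(n)$ lines, all of whose proofs are larger than
a tower of $n$ exponentials. A tower of linear height also suffices. This
answers negatively, for the calculus with block quantifier rules, the question
of Kraj\'{\i}\v{c}ek and Pudl\'ak whether proof size is elementary in the
number of lines. The question for rules introducing one quantifier at a time is
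not settled here.
\end{abstract}

\section{Introduction}

Unification nets \cite{Hug18} represent proofs of MLL1 (first-order
multiplicative linear logic) without existential witnesses. One argument in
their favour is size. For example, every cut-free proof of
\[
\forall v\forall y\,P(v,\,v\circ v,\,y,\,y\circ y)\;\;\vdash\;\;
\exists x\exists z\,P(c,\,x,\,x\circ x,\,z)
\]
has a witness for $z$ with eight occurrences of $c$, and each further argument
of $P$ doubles this number. The unification net is a single link.

Now cut on the formula $\exists x\forall y\,P(c,x,y,y\circ y)$. The left premise
uses the witness $c\circ c$ for $x$. The right premise sees only the variable
$x$, so the doubling starts afresh. The cut has given a name to a subterm.

This raises a general question. How much is saved by omitting terms from a
proof, if the explicit proof used for comparison may have cuts, and may have a
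different shape? We give two answers, according to how much is omitted.
\begin{center}
\begin{tabular}{lll}
\toprule
Omitted & Explicit proof & Worst-case cost\\
\midrule
witnesses & cut-free & at least exponential \cite{Hug18}\\
witnesses & with cuts & at most cubic (Theorem~\ref{thm:cubic})\\
all terms, with block rules & with cuts &
a tower of linear height (Theorems~\ref{thm:gap}, \ref{thm:upper})\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Proof lines versus proof size}

The number of lines of a proof is the standard measure of length that ignores
terms. Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{KP88} showed that if a sequent of
size $n$ has a proof with $k$ lines in Gentzen's LK, then it has a proof whose
size is primitive recursive in $k$ and $n$. They first eliminate cuts and then
compute terms by unification, so the bound is a tower of exponentials. Whether a
fixed number of exponentials suffices is a question going back to that work; see
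also \cite{CK93} and \cite[\S4]{Pud98}.

We answer it for \LKB, the variant of LK in which several like quantifiers can
be introduced in one step \cite{BZ95}. No elementary bound exists, even for
consequences of Horn axioms in a fixed signature without equality
(Theorem~\ref{thm:gap}). The obstruction is computational, so strengthening the
target calculus does not help. For every sound proof system with an
elementary-time proof checker, there are sentences of size $O(n)$ with
$O(n)$-line proofs in \LKB\ whose proofs in that system are longer than a tower
of $n$ exponentials. Theorem~\ref{thm:upper} shows that this height is optimal
up to a constant factor.

\subsection{Cut simulates unification}

By contrast, witnesses alone are cheap. A proof with implicit witnesses converts
in polynomial time into an ordinary proof of cubic size, in which no witness
contains nested function symbols (Theorem~\ref{thm:cubic}). The added inferences
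belong to MLL1, so the result applies to both linear and classical logic.

Thus the size gap between unification nets and Girard's nets \cite{Gir91} is a
cut-free phenomenon (Corollary~\ref{cor:mll}). The other advantages of
unification nets, canonicity and local cut elimination, are unaffected.

\subsection{Quick informal overview of the lower bound}

A counter machine accepts when its configurations can be coloured with two
colours, constantly along computation steps, so that the initial configuration
and the rejecting ones get different colours. A finite portion of such a
colouring can be written as a term. Horn axioms can say that a term is a correct
colouring to depth $d$.

To verify a huge colouring in few lines, we verify all colourings of the same
radius at once. The cut formula has one universal variable for each connected
component of the configuration graph. Moving one step along a counter permutes
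and merges these variables, and a block rule performs this substitution in one
line. Hence the induction step from depth $d$ to depth $d+1$ takes a constant
number of lines, however long the computation. Orevkov's formulas then iterate
this step a tower of times. Finally we let the machine search for short proofs
of the resulting sentence.

\subsection{What remains open}

The question of Kraj\'{\i}\v{c}ek and Pudl\'ak was posed for LK, which
introduces one quantifier per line. We do not settle that case: our cut formulas
contain very long quantifier blocks. Theorem~\ref{thm:gap} does imply an
alternative. Either their question has a negative answer for LK too, or block
rules give a non-elementary saving in the number of lines.

\subsection{Related work}

The analysis of proofs with a given number of lines begins with Parikh
\cite{Par73}. Buss \cite{Bus91} proved that the existence of a $k$-line LK proof
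is undecidable. It follows that proofs \emph{with $k$ lines} may need terms of
non-recursive size, but this gives no lower bound for proofs with more lines.
Statman \cite{Sta79} and Orevkov \cite{Ore79} proved non-elementary lower bounds
for \emph{cut-free} proofs, and their examples have small proofs with cuts. Our
lower bound applies to all proofs. Lemma~\ref{lem:orevkov} is Orevkov's
construction, with an extra inductive formula carried along.

Quantifier blocks are known to be connected with semi-unification
\cite{Pud88,BS95}, which is undecidable \cite{KTU93}. Our cut formula can be read
as a solution of a problem of this kind, but we build it directly and use none
of those results. Schematic equality axioms are another known way to handle
large terms in few lines \cite{Yuk84}; we use no equality.

Lincoln and Shankar \cite{LS94} used unification for proof search in first-order
linear logic. Our implicit proofs follow Hughes's unification calculus and his
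reading of a cut as an existentially closed tensor \cite{Hug18}.
Cut-introduction \cite{HLRW14} reduces the number of inferences in proofs with
suitable regularities. Theorem~\ref{thm:cubic} instead reduces the size of
terms, and applies to every proof.

\section{MLL1, LK and \LKB}\label{sec:calculi}

Fix a finite signature, without equality. Formulas are built from atoms
$P\vec t$ and their duals $\dual P\vec t$ by $\otimes$, $\parr$, $\forall$ and
$\exists$, and are identified up to renaming of bound variables. The negation
$\dual A$ is defined by the De Morgan laws. A \defn{sequent} is a finite
multiset of formulas, and $A_1,\ldots,A_m\vdash B$ abbreviates
$\dual{A_1},\ldots,\dual{A_m},B$.

\subsection{Rules}

The rules of \defn{MLL1} are the axiom $A,\dual A$, for any formula $A$, and
\[
\frac{\Gamma,A,B}{\Gamma,A\parr B}\qquad
\frac{\Gamma,A\quad B,\Delta}{\Gamma,A\otimes B,\Delta}\qquad
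\frac{\Gamma,A\quad \dual A,\Delta}{\Gamma,\Delta}\qquad
\frac{\Gamma,A[t/x]}{\Gamma,\exists xA}\qquad
\frac{\Gamma,A[y/x]}{\Gamma,\forall xA}
\]
Here $t$ is the \defn{witness}, and the \defn{eigenvariable} $y$ is not free in
the conclusion. Adding weakening and contraction gives \defn{LK}. In classical
logic we also write $\wedge$ for $\otimes$, $\vee$ for $\parr$, and $A\to B$ for
$\dual A\vee B$. The calculus \defn{\LKB} is LK with the \defn{block rules}
\[
\frac{\Gamma,A[\vec t/\vec x]}{\Gamma,\exists\vec xA}\qquad\qquad
\frac{\Gamma,A[\vec y/\vec x]}{\Gamma,\forall\vec xA}
\]
where $\vec x$ has any length, substitution is simultaneous, and $\vec y$ lists
distinct variables not free in the conclusion.

Proofs are trees, with the conclusion at the bottom. The number of \defn{lines}
of a proof is its number of rules, including axioms. The \defn{size} of a
formula, sequent or proof is its number of symbols, with all terms written out
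in full. Put $\tow(0)=0$ and $\tow(h+1)=2^{\tow(h)}$. A function is
\defn{elementary} if it is bounded by a fixed number of iterated exponentials.

\subsection{Implicit proofs}

An \defn{implicit derivation} of $\Gamma$ is a tree of MLL1 or LK rules, built
upwards from $\Gamma$, such that:
\begin{itemize}
\item each $\forall$ rule has a fresh eigenvariable;
\item each witness is a fresh variable, called an \defn{unknown};
\item the free variables of each cut formula are fresh unknowns;
\item each leaf is a pair $P\vec s,\,\dual P\vec t$, where $\vec s$ and $\vec t$
may differ.
\end{itemize}
The \defn{owner} of an eigenvariable or unknown is the rule at which it is
chosen. A \defn{solution} is a substitution $\sigma$ of unknown-free terms for
the unknowns such that
\begin{itemize}
\item[(S1)] $\vec s\sigma=\vec t\sigma$ at each leaf, and
\item[(S2)] if $x\sigma$ contains an eigenvariable $y$, then the owner of $y$ is
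below the owner of $x$.
\end{itemize}
An \defn{implicit proof} is an implicit derivation that has a solution. Its
\defn{weight} is its number of rules plus the total size of $\Gamma$, the cut
formulas and the leaves. The solution is not counted.

Applying a solution gives an ordinary proof. Conversely, take an ordinary proof
with atomic axioms, and rename so that each eigenvariable occurs only above its
own rule. Replacing the witnesses, and the free variables of the cut formulas,
by unknowns gives an implicit proof with the same tree. The replaced terms form
a solution; for a vacuous quantifier, use any variable that is not an
eigenvariable.

\section{Cut simulates unification}\label{sec:cubic}

A term is \defn{flat} if its proper subterms are variables or constants.

\begin{theorem}[Cubic simulation]\label{thm:cubic}
An implicit proof of $\Gamma$ of weight $N$, in MLL1 or LK, can be converted in
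polynomial time into an ordinary proof of $\Gamma$, in the same calculus, of
size $O(N^3)$ and with flat witnesses.
\end{theorem}

We construct formulas $U_0,\ldots,U_m$ and prove $U_0$, each
$U_{j-1}\vdash U_j$, and $U_m\vdash\Gamma$. Each step gives a name to one
subterm of the most general unifier.

\subsection{Nodes, names and homes}

Treat all variables other than unknowns as constants, and take an idempotent
most general unifier of the leaf equations. Follow it by sending every remaining
unknown to one fresh variable $o$, and call the result $\mu$. Every solution
$\sigma$ is an instance of the most general unifier, so each eigenvariable of
$x\mu$ occurs in $x\sigma$. Hence $\mu$ is a solution.

A \defn{node} is either $o$ or a subterm of $s\mu$, for a term $s$ in a leaf. We
use the following standard fact \cite{PW78}: every such subterm equals $s'\mu$
for a subterm $s'$ of the equations, and the nodes can be computed, as a directed
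acyclic graph, in polynomial time. Thus there are $m\le N+1$ nodes. List them as
$d_1,\ldots,d_m$, with each node after its proper subterms. Note that $x\mu$ is
a node for every unknown $x$.

The \defn{name} $\hat d$ of a node $d$ is $d$ itself if $d$ is a variable or
constant. Otherwise $d$ is \defn{compound}, and its name is a fresh variable
$z_d$. Let $\nu$ send each unknown $x$ to the name of $x\mu$.

By (S2), all eigenvariables in the $\mu$-instance of a leaf are owned by rules
below that leaf. So the owners of the eigenvariables of a node $d$ lie on one
branch. The \defn{home} of $d$ is the uppermost of them. If there are none, the
home is the \defn{root}, which we regard as lying below every rule. Then:
\begin{itemize}
\item[(H1)] if $d$ occurs in the $\mu$-instance of a leaf, its home is below
that leaf;
\item[(H2)] the home of $x\mu$ is below the owner of $x$;
\item[(H3)] the home of a subterm of $d$ is the home of $d$ or lies below it.
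\end{itemize}

\subsection{Naming one node at a time}

At \defn{stage} $j$, where $0\le j\le m$, the nodes $d_1,\ldots,d_j$ are
\defn{done}. Take a further fresh variable $w_d$ for each node $d$.

Fix a leaf $P\vec s,\,\dual P\vec t$. Its \defn{overlay} is the set of positions
that occur in $\vec s$ or in $\vec t$. Each such position $p$ is a position of
$\vec s\mu=\vec t\mu$; write $d(p)$ for the node there. A \defn{tip} is a
position with no child in the overlay. Any other position has all its children
in the overlay. A position is \defn{soft} for $\vec s$ if it is the position of
an unknown of $\vec s$, or lies inside the term that $\mu$ puts there. A tip that
is not soft holds a variable or constant of $\vec s$. Define
\[
s^j(p)=
\begin{cases}
\widehat{d(p)} & \text{if $d(p)$ is done, and $p$ is soft or a tip,}\\
w_{d(p)} & \text{if $d(p)$ is not done, and $p$ is a tip,}\\
f\bigl(s^j(p1),\ldots,s^j(pr)\bigr) & \text{otherwise, where $f$ is the head of
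$d(p)$.}
\end{cases}
\]
Let $\vec s^{\,j}$ list these terms for the argument positions of $P$. Define
$\vec t^{\,j}$ in the same way, using softness for $\vec t$. The size of each is
linear in the size of the leaf.

For a node $d$, let $\tau_d$ be $f(\hat e_1,\ldots,\hat e_r)$ if
$d=f(e_1,\ldots,e_r)$ is compound, and $d$ otherwise. This is a flat term. If
$d$ is not compound, read $[\tau_d/z_d]$ as the empty substitution.

\begin{lemma}\label{lem:stage}
We have $\vec s^{\,0}=\vec t^{\,0}$ and $\vec s^{\,m}=\vec s\nu$. For $d=d_j$ we
have $\vec s^{\,j-1}[\tau_d/w_d]=\vec s^{\,j}[\tau_d/z_d]$. The same holds with
$\vec s$ and $\vec t$ exchanged.
\end{lemma}
\begin{proof}
At stage $0$ the first clause never applies, so softness is irrelevant. At stage
$m$ the first clause applies exactly at soft positions and tips, which gives
$\vec s\nu$.

For the last equation, use induction on positions $p$, starting from the tips.
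If $p$ is a tip with $d(p)=d$, both sides give $\tau_d$. If $p$ is soft, is not
a tip, and has $d(p)=d$, the right side gives $\tau_d$. On the left the third
clause applies. The children of $p$ are soft and their nodes are done, so it
also gives $\tau_d$. In all other cases the same clause applies at both stages.
The first two clauses then give a variable or constant other than $w_d$ and
$z_d$, and the third is handled by induction.
\end{proof}

For each rule $\rho$ of the implicit proof define a formula $U_j(\rho)$, where
$\rho_1$ and $\rho_2$ denote the rules immediately above $\rho$:
\[
U_j(\rho)=
\begin{cases}
\forall\vec w\,(P\vec s^{\,j}\parr\dual P\vec t^{\,j}) &
 \text{if $\rho$ is a leaf,}\\
U_j(\rho_1)\otimes U_j(\rho_2) & \text{if $\rho$ has two premises,}\\
\forall y\,\exists\vec z\;U_j(\rho_1) &
 \text{if $\rho$ is a $\forall$ rule with eigenvariable $y$,}\\
U_j(\rho_1) & \text{otherwise.}
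\end{cases}
\]
Here $\vec w$ lists the variables $w_d$ that occur, and $\vec z$ lists the names
of the done compound nodes whose home is $\rho$. Both lists follow the order of
the nodes. Finally put $U_j=\exists\vec z\,U_j(\rho)$, where $\rho$ is the last
rule and $\vec z$ lists, in order, the names of the done compound nodes whose
home is the root. Each $U_j$ has size $O(N)$.

\begin{lemma}\label{lem:step}
For $1\le j\le m$, the sequent $U_{j-1}\vdash U_j$ has an MLL1 proof of size
$O(N^2)$ with flat witnesses.
\end{lemma}
\begin{proof}
We use \emph{monotonicity}. From $A\vdash A'$ and $B\vdash B'$, two rules give
$A\otimes B\vdash A'\otimes B'$. From $A\vdash A'$, two rules give
$\forall xA\vdash\forall xA'$, or $\exists xA\vdash\exists xA'$, with witness
$x$.

Let $d=d_j$. For each leaf $\ell$ we can prove
$U_{j-1}(\ell)\vdash U_j(\ell)[\tau_d/z_d]$. Indeed, if $w_d$ occurs then it is
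the outermost bound variable of $U_{j-1}(\ell)$, and by Lemma~\ref{lem:stage}
instantiating it by $\tau_d$ gives the right side. If it does not occur, the two
sides are equal. When $d$ is not compound, monotonicity now gives
$U_{j-1}\vdash U_j$.

Suppose $d$ is compound. Then $U_j$ has a subformula $\exists z_dV'$, at the
home of $d$. Let $V$ be the subformula in the same place in $U_{j-1}$. By (H1),
the two formulas agree outside this place. By (H3) and the order of the nodes,
no variable of $\tau_d$ is bound inside $V'$. So monotonicity gives
$V\vdash V'[\tau_d/z_d]$, and one $\exists$ rule gives $V\vdash\exists z_dV'$.
Monotonicity in the surrounding context completes the proof.

In either case there are $O(N)$ rules, and each sequent has size $O(N)$.
\end{proof}

\begin{lemma}\label{lem:last}
The sequent $\dual{U_m},\Gamma$ has a proof of size $O(N^3)$ whose witnesses are
variables or constants.
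\end{lemma}
\begin{proof}
For each rule $\rho$, with conclusion $\Delta$, we prove
$\dual{U_m(\rho)},\Delta\nu$ by induction from the leaves.

At a leaf, Lemma~\ref{lem:stage} shows that this sequent is
$\dual P\vec s\nu\otimes P\vec t\nu,\;P\vec s\nu,\;\dual P\vec t\nu$. It follows
from two axioms. At a rule with two premises, apply the same rule, followed by a
$\parr$ rule on $\dual{U_m(\rho_1)}$ and $\dual{U_m(\rho_2)}$. At a rule with
one premise, other than $\forall$, apply the same rule.

At a $\forall$ rule $\rho$ with eigenvariable $y$, first bind $\vec z$ in
$\dual{U_m(\rho_1)}$ by $\forall$ rules. Then apply an $\exists$ rule with
witness $y$, obtaining $\dual{U_m(\rho)}$, and then apply $\rho$. The unknowns in
the premise of $\rho$ are owned below $\rho$. By (H2), $\nu$ sends none of them
to $y$ or to a member of $\vec z$. So the eigenvariable conditions hold.

At the end, bind the names at the root, which do not occur in $\Gamma$. There
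are $O(N)$ rules, and each sequent has $O(N)$ formulas of size $O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The formula $U_0$ is built by $\otimes$ and $\forall$ from formulas
$P\vec r\parr\dual P\vec r$, by Lemma~\ref{lem:stage}. So it has a proof of size
$O(N^2)$. Join this proof to those of Lemmas~\ref{lem:step} and~\ref{lem:last} by
$m+1$ cuts. The construction uses only the graph of nodes, so it takes
polynomial time.
\end{proof}

\subsection{Girard nets with cuts are polynomially bounded}

\begin{corollary}\label{cor:mll}
Every provable MLL1 sequent of size $n$ has a sequent proof, and hence a Girard
net, of size $O(n^3)$.
\end{corollary}
\begin{proof}
Take a cut-free proof with atomic axioms and make it implicit. There is one rule
per connective or quantifier, and each atom of the sequent reaches exactly one
leaf. So the weight is $O(n)$.
\end{proof}

\begin{corollary}\label{cor:cutfree}
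If a sequent of size $n$ has a cut-free \LKB\ proof with $k$ lines, then it has
an LK proof of size $O((kn)^3)$.
\end{corollary}
\begin{proof}
Every formula in the proof is an instance of a subformula of the sequent. So
each block rule splits into at most $n$ rules, and each axiom expands into
$O(n)$ rules with atomic axioms. Make the result implicit. The leaves arising
from one original axiom then have total size $O(n)$, so the weight is $O(kn)$.
\end{proof}

\section{Proof size is not elementary in the number of lines}\label{sec:gap}

A \defn{proof system} is a relation ``the string $\pi$ is a proof of the
sentence $S$'', decidable in elementary time, under which only valid sentences
have proofs. LK and \LKB\ are examples. For these, string length and size differ
by at most a logarithmic factor.

\begin{theorem}[Non-elementary gap]\label{thm:gap}
For every proof system $\mathcal P$ there are sentences $S_n$, in a fixed
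signature without equality, such that for all sufficiently large $n$:
\begin{enumerate}
\item $S_n$ has size $O(n)$;
\item $S_n$ has an \LKB\ proof with $O(n)$ lines;
\item every $\mathcal P$-proof of $S_n$ is longer than $\tow(n)$.
\end{enumerate}
\end{theorem}

We associate a sentence $S(M,h)$ with a counter machine $M$ and a number $h$. If
$M$ rejects within fewer than $\tow(h)$ steps, the sentence is invalid
(Section~\ref{sec:reject}). If $M$ accepts, after any number of steps, it has a
proof with $O(h)$ lines (Section~\ref{sec:accept}).

\subsection{Machines and colourings}

A \defn{machine} $M$ has three counters and states $1,\ldots,r$. State $1$ is
initial. Two other states, $\mathsf{acc}$ and $\mathsf{rej}$, are halting. Every
non-halting state has one instruction, of one of two kinds:
\begin{itemize}
\item $\mathsf{inc}(i,q')$: increment counter $i$ and go to $q'$;
\item $\mathsf{test}(i,q',q'')$: if counter $i$ is zero go to $q'$, and otherwise
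decrement it and go to $q''$.
\end{itemize}
We require $M$ to be \defn{clocked}: counter $3$ is never tested, and of any two
consecutive steps at least one increments it. Any two-counter machine can be
clocked by inserting increments. A \defn{configuration} is a pair $(q,v)$ with
$v\in\mathbb N^3$, and $M$ starts in $(1,0)$. Write $|v|=v_1+v_2+v_3$, and let
$e_1,e_2,e_3$ be the unit vectors.

For $F\subseteq\{1,2,3\}$, let $M_F$ be the undirected graph on configurations
with the following edges \defn{based at} $v$, for each $v$:
\[
\begin{array}{ll}
(q,v)\text{ --- }(q',v+e_i) & \text{if $q$ has instruction $\mathsf{inc}(i,q')$;}\\
(q,v+e_i)\text{ --- }(q'',v) & \text{if $q$ has instruction $\mathsf{test}(i,q',q'')$;}\\
(q,v)\text{ --- }(q',v) & \text{if $q$ has instruction $\mathsf{test}(i,q',q'')$,
$i\in F$ and $v_i=0$.}
\end{array}
\]
Write $\top$ for $\{1,2,3\}$ and $F{-}i$ for $F\setminus\{i\}$. The edges of
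$M_\top$ are exactly the steps of $M$. Translation by $e_i$ takes edges of
$M_{F-i}$ to edges of $M_F$.

Fix two constants $a$ and $b$. An \defn{$F$-colouring} is a map $\chi$ from
configurations to terms that is constant along the edges of $M_F$ and has
$\chi(\mathsf{rej},v)=b$ for all $v$. It has \defn{radius} $R$ if $\chi(q,v)=b$
whenever $|v|\ge R$. Its \defn{shift} in direction $i$ is
$\chi^i(q,v)=\chi(q,v+e_i)$. If $\chi$ is an $F$-colouring of radius $R$, then
$\chi^i$ is an $(F{-}i)$-colouring of radius $R$.

\begin{lemma}\label{lem:colouring}
If $M$ accepts, then for some $R\ge1$ there is a $\top$-colouring $\chi_*$ of
radius $R$ with $\chi_*(1,0)=a$.
\end{lemma}
\begin{proof}
Let $(\mathsf{acc},v)$ be the final configuration. It has no successor, and $M$
is deterministic. So its component $K$ in $M_\top$ consists of the
configurations that lead to it. In particular $K$ contains $(1,0)$ and no
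rejecting configuration. Since $M$ is clocked, a computation ending in
$(\mathsf{acc},v)$ has at most $2v_3+1$ steps. Each configuration has finitely
many immediate predecessors, so $K$ is finite. Colour $K$ with $a$ and
everything else with $b$.
\end{proof}

\subsection{The sentence $S(M,h)$}

The signature has constants $0,a,b$, a unary function $s$, a binary function for
pairing, a ternary predicate $E$, and eight binary predicates $G_F$. Tuples
$\tup{t_1,\ldots,t_l}$ are nested pairs.

We store colourings in terms of the form
$\tup{\tup{c_1,\ldots,c_r},t_1,t_2,t_3}$. The first component is the
\defn{cell}, which holds the colours of the $r$ states at one counter vector.
The term $t_i$ is the \defn{$i$-th child}, which continues in direction $i$.
Define the \defn{pattern} $\pi_F$ by
\[
\pi_F=\tup{\tup{c^0_1,\ldots,c^0_r},\alpha_1,\alpha_2,\alpha_3},\qquad
\alpha_i=\tup{\tup{c^i_1,\ldots,c^i_r},z_{i1},z_{i2},z_{i3}}.
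\]
Here $z_{ij}$ and $z_{ji}$ are the same variable. The variable $c^0_q$ stands for
the configuration $(q,0)$, and $c^i_q$ for $(q,e_i)$. We identify variables
whose configurations are connected by edges of $M_F$ based at $0$, and then
replace $c^0_{\mathsf{rej}}$ by $b$ throughout. No other variables are
identified.

Let $H$ be the conjunction of the universal closures of these eighteen Horn
clauses, where $F$ ranges over the subsets of $\top$:
\begin{gather*}
E(x,0,sx),\qquad\qquad E(x,y,z)\wedge E(z,y,u)\to E(x,sy,u),\\
G_F(0,x),\qquad\qquad
G_{F-1}(d,\alpha_1)\wedge G_{F-2}(d,\alpha_2)\wedge G_{F-3}(d,\alpha_3)
\to G_F(sd,\pi_F).
\end{gather*}
In the last clause the $\alpha_i$ are the children of $\pi_F$. The intended
meaning of $E(x,y,z)$ is $x+2^y=z$. Define
\begin{align*}
C_0(d)&=\exists u_2\ldots u_r\,u'_1u'_2u'_3\;
 G_\top\bigl(d,\tup{\tup{a,u_2,\ldots,u_r},u'_1,u'_2,u'_3}\bigr),\\
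C_{j+1}(y)&=\exists z\,\bigl(E(0,y,z)\wedge C_j(z)\bigr).
\end{align*}
Let $S(M,h)$ be the sentence $H\to C_h(0)$. Its size is $O(r+h)$.

\subsection{Rejection makes the sentence invalid}\label{sec:reject}

\begin{lemma}\label{lem:reject}
If $M$ rejects in fewer than $\tow(h)$ steps, then $S(M,h)$ is not valid.
\end{lemma}
\begin{proof}
Suppose that $C_h(0)$ holds in the least Herbrand model of $H$. In this model
$E(x,y,z)$ holds only when $y=s^l0$ and $z=s^{2^l}x$ for some $l$. Hence, with
$D=\tow(h)$, there is a ground term $t$ such that $G_\top(s^D0,t)$ holds and the
first entry of the cell of $t$ is $a$.

For a word $p$ over $\{1,2,3\}$, let $t_p$ be the subterm of $t$ reached by
taking the children listed in $p$. Let $F(p)$ be the set of letters absent from
$p$. Only one clause derives atoms of the form $G_F(sd,\cdot)$. So, by induction
on $|p|<D$, the atom $G_{F(p)}(s^{D-|p|}0,t_p)$ holds and $t_p$ is an instance
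of $\pi_{F(p)}$. In particular $t_{pij}=t_{pji}$ for $|p|<D$. It follows that,
for $|p|\le D$, the term $t_p$ has a cell and depends only on the vector $v$
that counts the letters of $p$. Let $\chi(q,v)$ be the $q$-th entry of that
cell.

For $|v|<D$ we have $F(p)=\{i:v_i=0\}$. So the edges of $M_\top$ based at $v$
are the translates by $v$ of the edges of $M_{F(p)}$ based at $0$. The pattern
therefore makes $\chi$ constant along these edges, and gives
$\chi(\mathsf{rej},v)=b$. Every configuration of the rejecting run has $|v|<D$.
Thus $a=\chi(1,0)=b$, a contradiction.
\end{proof}

\subsection{Acceptance gives a proof with few lines}\label{sec:accept}

Suppose that $M$ accepts, and fix $R$ and $\chi_*$ as in
Lemma~\ref{lem:colouring}. All line counts in this subsection are independent of
$M$ and $R$.

The \defn{generic} $F$-colouring $\gamma_F$ is defined on the components of
$M_F$. It gives the colour $b$ to each component that contains a rejecting
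configuration or a configuration with $|v|\ge R$. To each other component it
gives a variable of its own. There are finitely many such variables; list them
as $\vec x_F$. Every $F$-colouring of radius $R$ is obtained from $\gamma_F$ by
a simultaneous substitution for $\vec x_F$.

For a colouring $\chi$ and a term $y$, define the \defn{array} $[\chi]_l(y)$ by
\[
[\chi]_0(y)=y,\qquad
[\chi]_{l+1}(y)=\bigl\langle\tup{\chi(1,0),\ldots,\chi(r,0)},\;
[\chi^1]_l(y),\;[\chi^2]_l(y),\;[\chi^3]_l(y)\bigr\rangle.
\]
Put $y^+=\tup{\tup{b,\ldots,b},y,y,y}$.

\begin{lemma}[Shifting]\label{lem:shift}
Let $\chi$ be an $F$-colouring of radius $R$. Then $[\chi]_R(y^+)$ is an
instance of $\pi_F$, and its $i$-th child is $[\chi^i]_R(y)$.
\end{lemma}
\begin{proof}
The cells at depth $R$ in $[\chi]_{R+1}(y)$ belong to vectors with $|v|=R$, so
they contain only $b$. Hence $[\chi]_R(y^+)=[\chi]_{R+1}(y)$, whose $i$-th child
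is $[\chi^i]_R(y)$. In $\pi_F$, send $c^0_q$ to $\chi(q,0)$, send $c^i_q$ to
$\chi(q,e_i)$, and send $z_{ij}$ to $[(\chi^i)^j]_{R-1}(y)$. This respects the
identifications in $\pi_F$, because $\chi$ is an $F$-colouring and shifts
commute.
\end{proof}

The central cut formula is
\[
I(d)\;=\;\exists y\bigwedge_{F\subseteq\top}\forall\vec x_F\;
G_F\bigl(d,[\gamma_F]_R(y)\bigr).
\]
It may be enormous, but it has only eight atoms and at most nine quantifier
blocks.

\begin{lemma}\label{lem:invariant}
Each of $I(0)$, $\;\forall d\,(I(d)\to I(sd))$ and
$\forall d\,(I(d)\to C_0(d))$ can be proved from $H$ with $O(1)$ lines in \LKB.
\end{lemma}
\begin{proof}
For $I(0)$, take $y=0$. Each conjunct follows from the clause $G_F(0,x)$ and one
$\forall$ block.

For the second formula, assume $I(d)$, and let $y$ be the eigenvariable for its
existential quantifier. We prove $I(sd)$ with witness $y^+$. For each of the
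eight sets $F$, one $\forall$ block reduces the corresponding conjunct to
$G_F(sd,[\gamma_F]_R(y^+))$. By Lemma~\ref{lem:shift}, this atom is the
conclusion of an instance of the clause for $G_F$, obtained with one block
instantiation. The premises of that instance are
\[
G_{F-i}\bigl(d,[\gamma_F^{\,i}]_R(y)\bigr)\qquad(i=1,2,3).
\]
Now $\gamma_F^{\,i}$ is an $(F{-}i)$-colouring of radius $R$, so it is a
substitution instance of $\gamma_{F-i}$. Each premise therefore follows, by one
block instantiation, from the conjunct of $I(d)$ for $F{-}i$. The remaining
inferences are propositional and structural, and their number is bounded.

For the third formula, open $I(d)$ in the same way. One block instantiation of
the conjunct for $\top$ gives $G_\top(d,[\chi_*]_R(y))$. The first entry of the
cell of this array is $a$, so one $\exists$ block gives $C_0(d)$.
\end{proof}

\begin{lemma}\label{lem:orevkov}
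For $h\ge1$, the sentence $S(M,h)$ has an \LKB\ proof with $O(h)$ lines.
\end{lemma}
\begin{proof}
Following Orevkov \cite{Ore79}, define $I_0=I$ and
\[
I_{j+1}(y)=\forall x\,\bigl(I_j(x)\to\exists z\,(E(x,y,z)\wedge I_j(z))\bigr).
\]
Let $K_j$ be the formula
\[
I_j(0)\;\wedge\;\forall y\,(I_j(y)\to I_j(sy))\;\wedge\;
\forall y\,(I_j(y)\to C_j(y)).
\]
Lemma~\ref{lem:invariant} gives $H\vdash K_0$ in $O(1)$ lines. We prove the
three conjuncts of $K_{j+1}$ from $H$ and $K_j$.
\begin{enumerate}
\item Given $I_j(x)$, we have $E(x,0,sx)$ and $I_j(sx)$. Hence $I_{j+1}(0)$.
\item Assume $I_{j+1}(y)$ and $I_j(x)$. We obtain $z$ with $E(x,y,z)$ and
$I_j(z)$, and then $u$ with $E(z,y,u)$ and $I_j(u)$. By $H$ we have $E(x,sy,u)$.
Hence $I_{j+1}(sy)$.
\item Assume $I_{j+1}(y)$. From $I_j(0)$ we obtain $z$ with $E(0,y,z)$ and
$I_j(z)$, and so with $C_j(z)$. Hence $C_{j+1}(y)$.
\end{enumerate}
This is one fixed derivation, in which instances of $I_j$ and $C_j$ enter
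through axioms and are never decomposed. So $H,K_j\vdash K_{j+1}$ takes $O(1)$
lines. So does $K_h\vdash C_h(0)$. Join these proofs by cuts, contracting $H$
after each.
\end{proof}

\subsection{Proof of the gap theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We use Minsky's simulation of Turing machines by two-counter machines
\cite{Min67}. Given a Turing machine $T$ and a number $n$, it yields a clocked
machine $M(T,n)$ that accepts or rejects as $T$ does on input $n$. For fixed
$T$, this machine has $O(n)$ states, since the input can be loaded by $n$
multiplications by constants. It is computable in time polynomial in $n$, and
its running time is elementary in $n$ and the running time of $T$.

By Kleene's recursion theorem there is a Turing machine $T$ that behaves as
follows on input $n$. It computes the sentence $S_n=S(M(T,n),2n)$ and tests
every string of length at most $\tow(n)$. It rejects if one of these strings is
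a $\mathcal P$-proof of $S_n$, and accepts otherwise. Its running time is
elementary in $\tow(n)$. Hence $M(T,n)$ halts in fewer than $\tow(2n)$ steps,
for all sufficiently large $n$.

Take such an $n$. If $T$ rejected, then $S_n$ would have a $\mathcal P$-proof,
yet be invalid by Lemma~\ref{lem:reject}. So $T$ accepts, which is claim~3. Then
$M(T,n)$ accepts, and Lemma~\ref{lem:orevkov} gives claim~2. Claim~1 holds by
construction.
\end{proof}

The derivations in Section~\ref{sec:accept} are intuitionistic. Also, the gap
does not depend on non-atomic axioms. Expanding the axioms by block rules raises
the number of lines only to $2^{O(n)}$, and $\tow(n)$ is not elementary in this.

\section{A tower of linear height suffices}\label{sec:upper}

\begin{theorem}[Matching upper bound]\label{thm:upper}
There is a constant $c$ such that every sequent of size $n$ with a $k$-line
\LKB\ proof has an LK proof of size at most $n^6\cdot\tow(ck)$.
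\end{theorem}

As in \cite{KP88}, we eliminate cuts before bounding terms. We use Tait's method
\cite{Tai68}, with a rank that does not depend on the lengths of blocks. Fix a
$k$-line proof $\Pi$ of $\Gamma$.

\subsection{Shapes and ranks}

The \defn{shape} of a formula is obtained by erasing all terms and variables,
and merging each maximal block of like quantifiers into one symbol. A formula is
\defn{active} if it or its negation has the shape of a formula introduced by a
connective or quantifier rule of $\Pi$. The \defn{components} of $B\wedge C$ and
$B\vee C$ are $B$ and $C$. A quantified formula has one component, obtained by
removing its maximal leading block.

The \defn{rank} of an inactive formula is $0$. The rank of an active formula is
one more than the largest rank of a component. Rank is invariant under negation
and substitution. Components have strictly smaller shapes, and there are at most
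$k$ active shapes up to negation. So every rank is at most $k$.

We pass to the usual set-based form of the calculus. Sequents are sets, axioms
are $\Delta,A,\dual A$, the premises of a rule share their context, and the
introduced formula may belong to that context. Weakening and substitution
preserve the height of proofs. Write $\vdash^h_r\Delta$ if $\Delta$ has such a
proof of height at most $h$, in which every introduced formula is active and
every cut has rank less than $r$. The proof $\Pi$ gives $\vdash^k_{k+1}\Gamma$.

Let $A$ be active and begin with $\wedge$ or $\forall$. The \defn{reducts} of
$B\wedge C$ are itself, $B$ and $C$. The reducts of a universal formula are
obtained by instantiating an initial segment, possibly empty, of its maximal
leading block. Each reduct has either the shape of $A$ or a smaller rank.

\subsection{Cut elimination}

\begin{lemma}[Inversion]\label{lem:inversion}
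If $\vdash^h_r\Delta,A_1,\ldots,A_l$ and each $A'_i$ is a reduct of $A_i$, then
$\vdash^{h+1}_r\Delta,A'_1,\ldots,A'_l$.
\end{lemma}
\begin{proof}
Use induction on $h$. If an axiom uses $A_i$, then $\dual{A_i}$ belongs to
$\Delta$, and the new sequent follows from an axiom by at most one $\vee$ or
$\exists$ rule. If the last rule introduces a conjunction $A_i$, and $A'_i$ is
one of its components, apply induction to the corresponding premise.

Suppose the last rule introduces $A_i$ by a $\forall$ block. In the proof of the
premise, replace its eigenvariables by the terms prescribed by $A'_i$, as far as
those go, and rename the rest freshly. Let $B$ be the resulting instance of
$A_i$. If $A'_i$ instantiates at least as many variables as $B$ does, then
$A'_i$ equals $B$ or is a reduct of $B$. Apply induction, adding $B$ to the list
in the second case. Otherwise apply induction and then introduce $A'_i$ from $B$
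by a shorter block.

In all other cases, apply induction to the premises and repeat the rule,
renaming eigenvariables if necessary.
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
If $A$ has rank $r$, and $\vdash^h_r\Delta,A$ and $\vdash^h_r\Delta,\dual A$,
then $\vdash^{3h+1}_r\Delta$.
\end{lemma}
\begin{proof}
If $r=0$, no rule introduces $\dual A$. Delete it from the second proof, and
replace each axiom that needs it by a weakening of the first proof.

Otherwise we may assume that $A$ begins with $\wedge$ or $\forall$. Let $\Theta$
be any set of negations of reducts of $A$ that have the shape of $A$. We show by
induction on $g$ that
\[
\vdash^g_r\Delta',\Theta\quad\text{and}\quad\Delta'\supseteq\Delta
\qquad\text{imply}\qquad\vdash^{h+1+2g}_r\Delta'.
\]
If an axiom uses a member of $\Theta$, then $\Delta'$ contains a reduct of $A$,
and Lemma~\ref{lem:inversion} proves $\Delta'$.

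Suppose the last rule introduces a member of $\Theta$. Its premise has at most
two new formulas, each the negation of a reduct of $A$. Add those with the shape
of $\dual A$ to $\Theta$, add the others to $\Delta'$, and apply induction. Then
remove the others by cuts against the proofs given by
Lemma~\ref{lem:inversion}. There are at most two such cuts, and their rank is
less than $r$.

For any other rule, apply induction to the premises and repeat the rule. The
lemma is the case $g=h$, $\Delta'=\Delta$, $\Theta=\{\dual A\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:reduction} and induction on $h$, if $\vdash^h_{r+1}\Delta$
then $\vdash^{4^h}_r\Delta$. After $k+1$ applications, $\Gamma$ has a cut-free
proof of height $h\le\tow(O(k))$. This proof has $O(2^h)$ rules, and we may take
its sequents to have $O(n+h)$ formulas. Making weakening and contraction
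explicit gives a cut-free \LKB\ proof with $O((n+h)2^h)$ lines. By
Corollary~\ref{cor:cutfree}, $\Gamma$ has an LK proof of size
$O\bigl((n(n+h)2^h)^3\bigr)$. This is at most $n^6\cdot\tow(ck)$ for a suitable
constant $c$.
\end{proof}

\end{document}
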